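# A short proof of local well-posedness for the space-time fractional NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Grande's local well-posedness theorem for $i^\beta\partial_t^\beta u=(-\Delta)^{\alpha/2}u\pm|u|^{p-1}u$ on the line. We express the Mittag-Leffler propagators exactly through averages of one unitary group run at different speeds, and we derive the nonlinear estimate from Hölder's inequality by integrating over frequency tails. The proof needs no asymptotic decomposition of the propagators and no fractional Leibniz rule. It also covers the borderline case $1/\alpha+1/\beta=2$, all higher regularities, and the endpoint smoothing exponent.

## 1. Introduction

Let $\alpha>0$ and $0<\beta<1$. Let $g(u)=\mu|u|^{p-1}u$, where $p\ge3$ is odd and $\mu=\pm1$. Consider
$$i^\beta\partial_t^\beta u=|D|^\alpha u+g(u),\qquad u(0)=f\in H^s(\mathbb R),$$
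where $\partial_t^\beta$ is the Caputo derivative and $D=-i\partial_x$. As in [G1], a solution means a solution of the integral equation
$$u(t)=S(t)f+\int_0^tK(t-\tau)\,g(u(\tau))\,d\tau. \tag{1}$$
Here, with $\omega=i^{-\beta}=e^{-i\pi\beta/2}$ and $E_{\beta,b}(z)=\sum_{k\ge0}z^k/\Gamma(\beta k+b)$,
$$S(t)=E_{\beta,1}(\omega t^\beta|D|^\alpha),\qquad K(t)=\omega t^{\beta-1}E_{\beta,\beta}(\omega t^\beta|D|^\alpha).$$

Put $\langle\xi\rangle=1+|\xi|$ and
$$\sigma=\frac\alpha\beta,\quad \ell=\sigma-\alpha,\quad \gamma=\frac{\sigma-1}2,\quad q=2(p-1),\quad s_0=\frac12-\frac1q,\quad\theta=\beta-\frac12 .$$
The operator $K(t)$ loses $\ell$ derivatives, and local smoothing gains $\gamma$. Let $X_T^{s,\delta}$ be the space of $u\in C([0,T];H^s)$ with finite norm
$$\|u\|_{L^\infty_TH^s}+\|\langle D\rangle^\delta u\|_{L^\infty_xL^2_T}+\|u\|_{L^q_xL^\infty_T}.$$

**Theorem.** *Assume $\alpha\ge(\sigma+1)/2$, that is, $\ell\le\gamma$. Let $s\ge s_0$ and $0\le\delta\le s+\gamma$.*

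*(a) For each $\rho>0$ there is $T=T(\rho)>0$, with $T(\rho)\to\infty$ as $\rho\to0$, such that (1) has a solution $u\in X_T^{s,\delta}$ whenever $\|f\|_{H^s}\le\rho$. The map $f\mapsto u$ is Lipschitz from this ball to $X_T^{s,\delta}$.*

*(b) For every $T>0$ and $f\in H^s$, equation (1) has at most one solution in $X_T^{s,\delta}$.*

### Previous results

The main theorem of Grande [G1, Theorem 1.2] gives existence, uniqueness and locally Lipschitz dependence in $X_T^{s,\delta}$, with $T\to\infty$ as $\|f\|_{H^s}\to0$, under the hypotheses
$$\ell<\gamma,\qquad s\ge s_0,\qquad s+\ell\le\delta<s_0+\gamma .$$
It follows from our theorem by taking $\rho=2\|f\|_{H^s}$, or any $\rho$ if $f=0$.

The proof in [G1] follows the scheme of Kenig, Ponce and Vega [KPV2]. Using asymptotic expansions and time-dependent frequency cutoffs, it splits $S$ and $K$ into four pieces each and estimates every piece in three norms. It then uses a fractional Leibniz inequality with an $L^\infty_xL^2_T$ endpoint. A later formulation [G2, §2.2] adds a fourth norm to the solution class. We recover that version in Section 6.

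Yang and Zhou [YZ] obtain further well-posedness results for this equation, including results in higher dimensions. They replace the asymptotic expansions by the classical formula (4) below. Their one-dimensional argument relies on interpolation of mixed norms and on the mixed-norm Leibniz rule of [KPV2]. The papers [SZL, HDZ] treat the equation with $i$ in place of $i^\beta$, where no derivatives are lost.

### What is new

The proof rests on two simplifications.

1. **One linear estimate replaces the case analysis.** We express $S$ and $K$ exactly through averages over $\lambda\in\mathbb R$ of $e^{-i\lambda t|D|^\sigma}$. Minkowski's inequality then transfers the estimates for the free group to the whole solution operator. There are no remainder operators or heat kernels to estimate.

2. **Hölder's inequality replaces the Leibniz rule.** We iterate on the pair (initial datum, forcing term), which lies in a Hilbert space. Sharp frequency cutoffs are contractions there. Hölder's inequality bounds each frequency tail of the nonlinearity, and one integration gives its Sobolev norm without loss.

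The same argument gives three extensions of [G1] at no extra cost: the borderline case $\ell=\gamma$, all $s\ge s_0$ rather than $s_0\le s<s_0+\gamma-\ell$, and the endpoint $\delta=s+\gamma$.

The first idea is in the spirit of subordination for fractional evolution equations [B]. The second is an elementary instance of the idea behind nonlinear interpolation [T]. The two estimates for the free group are classical, but we prove them too. We use no result from the papers on this equation.

### Conventions

The hypothesis $\ell\le\gamma$ is equivalent to $1/\alpha+1/\beta\le2$. Hence
$$\beta>\tfrac12,\qquad\sigma>\alpha>1,\qquad \tfrac14\le s_0<\tfrac12,$$
where the last bounds come from $4\le q<\infty$. Implicit constants never depend on $T$ or on the functions involved. We write $\|f\|_{H^r}=\|\langle D\rangle^rf\|_2$ and
$$A=|D|^\sigma,\qquad U(t)=e^{-itA},\qquad P_{\le N}=\mathbf 1_{[-N,N]}(D),\qquad P_{>N}=1-P_{\le N}.$$

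Since $(p-1)/q=1/2$, Hölder's inequality gives
$$\|v_1\cdots v_p\|_{L^2_{T,x}}\le\|v_1\|_{L^\infty_xL^2_T}\prod_{j=2}^p\|v_j\|_{L^q_xL^\infty_T}. \tag{2}$$
For $\delta>0$, the identity
$$\langle\xi\rangle^{-\delta}=\frac1{\Gamma(\delta)}\int_0^\infty y^{\delta-1}e^{-y}e^{-y|\xi|}\,dy$$
shows that $\langle D\rangle^{-\delta}$ is convolution with a probability density, namely a mixture of Poisson kernels. Thus $X_T^{s,\delta}\subset X_T^{s,0}$. By (2), every $u$ in these spaces has $g(u)\in L^2_{T,x}$. Lemma 1 below then shows that the integral in (1) converges in $H^{-\ell}$.

## 2. The propagators as averages

Call $m:[0,\infty)\to\mathbb C$ an *average* if there is a complex measure $\nu$ on $\mathbb R\setminus\{0\}$ with
$$m(t)=\int e^{-i\lambda t}\,d\nu(\lambda),\qquad\int\big(1+|\lambda|^{-1/2}\big)\,d|\nu|(\lambda)<\infty .$$
Averages form a vector space of bounded continuous functions, and $e^{-it}$ is one of them. For $y>0$ and $t\ge0$,
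$$e^{-yt}=\int_{\mathbb R}e^{-i\lambda yt}\,\frac{d\lambda}{\pi(1+\lambda^2)} .$$
So $e^{-t}$ is an average. By Fubini's theorem, so is $\int_0^\infty e^{-yt}w(y)\,dy$ whenever
$$\int_0^\infty\big(1+y^{-1/2}\big)|w(y)|\,dy<\infty. \tag{3}$$

**Lemma 1.** *There are averages $m_0,m_1,m_2$ such that, for $t>0$,*
$$S(t)=m_0(tA),\qquad K(t)=|D|^\ell\,m_1(tA)+t^{\beta-1}m_2(tA).$$

*Proof.* Let $m_0(t)=E_{\beta,1}(\omega t^\beta)$. Termwise differentiation gives $m_0'(t)=\omega t^{\beta-1}E_{\beta,\beta}(\omega t^\beta)$. Thus $S(t)$ has symbol $m_0(t|\xi|^\sigma)$, and $K(t)$ has symbol $|\xi|^\ell m_0'(t|\xi|^\sigma)$.

Let $\mathcal C$ come from $-\infty$ along the lower edge of the negative axis, go counterclockwise around $|z|=2$, and return along the upper edge. Hankel's formula states that
$$\frac{t^{b-1}}{\Gamma(b)}=\frac1{2\pi i}\int_{\mathcal C}e^{tz}z^{-b}\,dz\qquad(t>0).$$
Take $b=\beta k+1$, multiply by $\omega^k$, and sum the geometric series:
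$$m_0(t)=\frac1{2\pi i}\int_{\mathcal C}e^{tz}\frac{z^{\beta-1}}{z^\beta-\omega}\,dz .$$
The only zero of $z^\beta-\omega$ with $|\arg z|\le\pi$ is $z=-i$. Shrinking the circle to the origin leaves the residue at $-i$ and the jump across the cut:
$$m_0(t)=\frac1\beta e^{-it}+\int_0^\infty e^{-yt}w_0(y)\,dy, \tag{4}$$
where
$$w_0(y)=\frac{c\,y^{\beta-1}}{(y^\beta-\omega e^{i\pi\beta})(y^\beta-\omega e^{-i\pi\beta})},\qquad c=-\frac{\omega\sin\pi\beta}{\pi}.$$

The denominator does not vanish for $y\ge0$. Hence $w_0(y)=O(y^{\beta-1})$ as $y\to0$, and $yw_0(y)=cy^{-\beta}+O(y^{-2\beta})$ as $y\to\infty$. Since $\frac12<\beta<1$, condition (3) holds both for $w_0$ and for
$$w_1(y)=c\,(y-1)^{-\beta}\mathbf 1_{y>1}-y\,w_0(y).$$
In particular $m_0$ is an average. Differentiating (4) gives $m_0'(t)=m_1(t)+t^{\beta-1}m_2(t)$, with the averages
$$m_1(t)=-\frac i\beta e^{-it}+\int_0^\infty e^{-yt}w_1(y)\,dy,\qquad m_2(t)=-c\,\Gamma(1-\beta)\,e^{-t}.$$
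Finally, $|\xi|^\ell(t|\xi|^\sigma)^{\beta-1}=t^{\beta-1}$. ∎

## 3. The linear estimate

We treat the smoothing norm and the maximal norm together. Let
$$(Z,r)=(L^\infty_xL^2_T,\,-\gamma)\qquad\text{or}\qquad(Z,r)=(L^q_xL^\infty_T,\,s_0). \tag{5}$$
The next lemma and its proof are classical; see [KR, Sj, KPV1].

**Lemma 2.** *Let $(Z,r)$ be as in (5), let $\lambda\neq0$, and let $f\in L^2$ have compactly supported Fourier transform. Then*
$$\|U(\lambda t)f\|_Z\lesssim\big(1+T^{1/2}+|\lambda|^{-1/2}\big)\|f\|_{H^r}.$$

*Proof.* By splitting and reflection, assume that $\hat f$ is supported in $[0,R]$.

*Smoothing norm.* The substitution $\eta=\xi^\sigma$ and Plancherel's theorem in $t$ give, for every $x$,
$$\int_{\mathbb R}|U(\lambda t)P_{>1}f(x)|^2\,dt=\frac{C}{|\lambda|}\int_1^\infty\xi^{1-\sigma}|\hat f(\xi)|^2\,d\xi\lesssim\frac1{|\lambda|}\|f\|_{H^{-\gamma}}^2 .$$
For the low frequencies, Cauchy–Schwarz gives $|U(\lambda t)P_{\le1}f(x)|\lesssim\|f\|_{H^{-\gamma}}$.

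*Maximal norm.* It suffices to bound the operator
$$Bh(x)=\int_0^Re^{i(x\xi-t(x)\xi^\sigma)}\xi^{-s_0}h(\xi)\,d\xi$$
from $L^2$ to $L^q$, uniformly in $R$ and in the measurable real function $t(x)$. The kernel of $BB^*$ is $J(x-x',t(x)-t(x'))$, where
$$J(x,t)=\int_0^Re^{i\phi(\xi)}\xi^{-2s_0}\,d\xi,\qquad\phi(\xi)=x\xi-t\xi^\sigma .$$
By the Hardy–Littlewood–Sobolev inequality, convolution with $|x|^{-2/q}$ maps $L^{q'}$ to $L^q$. So it suffices to prove $|J(x,t)|\lesssim|x|^{2s_0-1}=|x|^{-2/q}$, uniformly in $t$ and $R$. By scaling, assume $|x|=1$.

We use van der Corput's lemma [St, Ch. VIII, §1]: if $\phi'$ is monotone, $|\phi^{(k)}|\ge\kappa>0$ on $[a,b]$ with $k\in\{1,2\}$, and $\psi\ge0$ is smooth and decreasing, then $|\int_a^be^{i\phi}\psi|\lesssim\kappa^{-1/k}\psi(a)$.

The range $\xi\le1$ contributes $O(1)$ to $J$, because $2s_0<1$. Split the rest into at most three intervals, according as $\sigma|t|\xi^{\sigma-1}$ lies below, inside or above $[\frac12,2]$. On the outer two, $|\phi'|\ge\frac12$, so they contribute $O(1)$. The middle one is an interval $[a,b]$ with $1\le a\le b\le4^{1/(\sigma-1)}a$, on which $|\phi''|\gtrsim1/a$. It contributes $O(a^{1/2-2s_0})=O(1)$, because $s_0\ge\frac14$. ∎

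For $r\in\mathbb R$, let $\mathcal H^r$ be the Hilbert space of pairs $F=(f,G)$ with norm
$$\|F\|_r^2=\|f\|_{H^r}^2+T^{2\theta}\|G\|_{L^2_TH^{r+\ell}}^2 .$$
Define
$$LF(t)=S(t)f+\int_0^tK(t-\tau)G(\tau)\,d\tau .$$
Fourier multipliers in $x$ act on pairs componentwise, and they commute with $L$.

**Lemma 3.** *For every $r\in\mathbb R$, the operator $L:\mathcal H^r\to C([0,T];H^r)$ is bounded. For $(Z,r)$ as in (5),*
$$\|LF\|_Z\lesssim(1+T)\|F\|_r. \tag{6}$$

*Proof.* By Lemma 1, $LF$ is the sum of $m_0(tA)f$ and two terms of the form
$$v(t)=\int_0^tk(t-\tau)\,m((t-\tau)A)H(\tau)\,d\tau .$$
Here $m$ is an average, and $(k,H)$ is $(1,|D|^\ell G)$ or $(t^{\beta-1},G)$. Since $0<\theta<\frac12$, in both cases
$$\|k\|_{L^2(0,T)}\|H\|_{L^2_TH^r}\lesssim(1+T)^{1/2}\|F\|_r. \tag{7}$$

The family $m(tA)$ is uniformly bounded and strongly continuous on $H^r$. Extending $H$ by zero, we have $v(t)=\int_0^Tk(\tau)m(\tau A)H(t-\tau)\,d\tau$. The first assertion now follows from Cauchy–Schwarz, (7), and the continuity of translations in $L^2(\mathbb R;H^r)$.

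By density and the first assertion, it suffices to prove (6) when $F$ has bounded frequency support. For an average $m$ we have $m(tA)=\int U(\lambda t)\,d\nu(\lambda)$. Lemma 2 and Minkowski's inequality therefore give
$$\|m(tA)f\|_Z\lesssim(1+T)^{1/2}\|f\|_{H^r}. \tag{8}$$
This bounds $m_0(tA)f$. To bound $v$, put $W_\tau(t)=\mathbf 1_{t>\tau}\,m((t-\tau)A)H(\tau)$. By Cauchy–Schwarz,
$$|v(t,x)|\le\|k\|_{L^2(0,T)}\Big(\int_0^T|W_\tau(t,x)|^2\,d\tau\Big)^{1/2}.$$
Both exponents of $Z$ are at least $2$, so Minkowski's inequality moves the $Z$-norm inside the $L^2_\tau$-norm. Applying (8) to $W_\tau$ after a time shift, we get
$$\|v\|_Z\le\|k\|_{L^2}\Big(\int_0^T\|W_\tau\|_Z^2\,d\tau\Big)^{1/2}\lesssim(1+T)^{1/2}\|k\|_{L^2}\|H\|_{L^2_TH^r}.$$
Together with (7), this proves (6). ∎

## 4. The nonlinear estimate

**Lemma 4.** *Let $s\ge s_0$ and $F_1,\dots,F_p\in\mathcal H^s$. Let each $u_j$ be $LF_j$ or its complex conjugate. Then*
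$$\|u_1\cdots u_p\|_{L^2_TH^{s+\gamma}}\lesssim(1+T)^p\prod_{j=1}^p\|F_j\|_s .$$

*Proof.* Let $\Pi=u_1\cdots u_p$. By (2) and (6), $\|\Pi\|_{L^2_{T,x}}$ obeys the stated bound. It remains to bound $\||D|^a\Pi\|_{L^2_{T,x}}$, where $a=s+\gamma>0$.

For $N>0$ we have
$$\Pi=\prod_{j}P_{\le N}u_j+\sum_{j}\Big(\prod_{k<j}P_{\le N}u_k\Big)\,(P_{>N}u_j)\,\Big(\prod_{k>j}u_k\Big).$$
The first product has frequencies in $[-pN,pN]$, so $P_{>pN}$ annihilates it. Apply (2) to each of the other terms, placing $P_{>N}u_j$ in $L^\infty_xL^2_T$. The cutoffs commute with $L$ and with conjugation, and they are contractions on every $\mathcal H^r$. So (6) gives
$$\|P_{>pN}\Pi\|_{L^2_{T,x}}\lesssim(1+T)^p\sum_j\|P_{>N}F_j\|_{-\gamma}\prod_{k\ne j}\|F_k\|_{s_0}. \tag{9}$$

Square (9) and integrate against $2aN^{2a-1}\,dN$. By the theorems of Plancherel and Tonelli,
$$\int_0^\infty\|P_{>N}h\|^2\,2aN^{2a-1}\,dN=\big\||D|^ah\big\|^2$$
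for both the $L^2_{T,x}$ norm and the norm $\|\cdot\|_{-\gamma}$. Therefore
$$\big\||D|^a\Pi\big\|_{L^2_{T,x}}\lesssim(1+T)^p\sum_j\big\||D|^aF_j\big\|_{-\gamma}\prod_{k\ne j}\|F_k\|_{s_0}.$$
Since $\||D|^aF_j\|_{-\gamma}\le\|F_j\|_s$ and $s_0\le s$, the lemma follows. ∎

## 5. Proof of the theorem

**(a) Existence and Lipschitz dependence.** For $\|f\|_{H^s}\le\rho$, define
$$\Phi_f(F)=(f,\,g(LF))\qquad\text{on}\qquad\mathcal B=\{F\in\mathcal H^s:\|F\|_s\le2\rho\}.$$
Since $g(u)=\mu u^{(p+1)/2}\bar u^{(p-1)/2}$, the difference $g(u)-g(\tilde u)$ is a sum of $p$ products, each with one factor $u-\tilde u$ or its conjugate. Lemma 4 and $\ell\le\gamma$ give, for $F,\tilde F\in\mathcal B$,
$$\|\Phi_f(F)-\Phi_{\tilde f}(\tilde F)\|_s\le\|f-\tilde f\|_{H^s}+C\,T^\theta(1+T)^p\rho^{p-1}\|F-\tilde F\|_s. \tag{10}$$
Define $T=T(\rho)$ by $C\,T^\theta(1+T)^p\rho^{p-1}=\frac12$. This is possible because $\theta>0$, and $T(\rho)\to\infty$ as $\rho\to0$.

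Taking $\tilde f=0$ and $\tilde F=0$ in (10) shows that $\Phi_f$ maps $\mathcal B$ to itself. Taking $\tilde f=f$ shows that it is a contraction. Let $F$ be its fixed point. Then $u=LF$ satisfies $u=L(f,g(u))$, which is (1). By (10), the fixed points for two data satisfy
$$\|F-\tilde F\|_s\le2\|f-\tilde f\|_{H^s}.$$
Finally, Lemma 3 applied to $F$ and to $\langle D\rangle^\delta F$ shows that $L:\mathcal H^s\to X_T^{s,\delta}$ is bounded, because $s_0\le s$ and $\delta-\gamma\le s$. This proves (a).

**(b) Uniqueness.** Let $u,v\in X_T^{s,\delta}\subset X_T^{s,0}$ solve (1) with the same datum. Put $G=g(u)-g(v)$ and $M=\|u\|_{L^q_xL^\infty_T}+\|v\|_{L^q_xL^\infty_T}$.

Suppose that $u=v$ on $[0,t_0]$, as is true for $t_0=0$. Then $G=0$ on $[0,t_0]$, so
$$(u-v)(t_0+t)=\int_0^tK(t-\tau)\,G(t_0+\tau)\,d\tau .$$
Let $I=[t_0,t_0+h]\cap[0,T]$ with $0<h\le1$. By (6), $\ell\le\gamma$ and (2),
$$\|u-v\|_{L^\infty_xL^2_I}\lesssim h^\theta\|G\|_{L^2(I\times\mathbb R)}\lesssim h^\theta M^{p-1}\|u-v\|_{L^\infty_xL^2_I}.$$
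The left side is finite, so it vanishes once $h$ is small in terms of $M$. This choice of $h$ does not depend on $t_0$, so finitely many steps give $u=v$ on $[0,T]$. ∎

## 6. The additional norm in [G2]

The formulation in [G2] assumes $\ell<\gamma$ and also includes the norm $\|\langle D\rangle^{(s+\ell)/2}u\|_{L^{2q}_xL^4_T}$. Our proof does not need this norm, but it controls it. For $N=1,2,4,\dots$ put
$$F_N=\langle D\rangle^{(s+\ell)/2}\,\mathbf 1_{[N,2N)}(\langle D\rangle)F .$$
By Hölder's inequality and (6),
$$\|LF_N\|_{L^{2q}_xL^4_T}^2\le\|LF_N\|_{L^\infty_xL^2_T}\|LF_N\|_{L^q_xL^\infty_T}\lesssim(1+T)^2N^{\ell-\gamma}\|F\|_s^2 .$$
When $\ell<\gamma$, the square roots are summable in $N$. So $L$ is bounded from $\mathcal H^s$ into this norm too, and existence and Lipschitz dependence hold in the smaller class. Uniqueness there follows from (b).
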